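\documentclass{amsart}

\usepackage[T1]{fontenc}
\usepackage{enumerate, amsmath, amssymb, amsthm, xcolor, a4wide, hyperref}
\usepackage[noabbrev,capitalise]{cleveref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{conjecture*}{Conjecture}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{problem}[theorem]{Problem}
\crefname{problem}{Problem}{Problems}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\Bic}{\mathcal{B}}
\newcommand{\set}[2]{\left\{ #1 \;\middle|\; #2 \right\}}
\newcommand{\ssm}{\smallsetminus}
\newcommand{\eqdef}{\mathrel{\mathop:}=}
\definecolor{darkblue}{rgb}{0,0,0.7}
\newcommand{\defn}[1]{\textsl{\color{darkblue} #1}}
\newcommand{\para}[1]{\medskip\noindent\underline{#1.}}

\title[Reorientation posets of hemispaces]{Reorientation posets of hemispaces \\ and Dyer's quasiparabolic lattice conjecture}
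\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
M.~Dyer conjectured that the biclosed subsets of any quasiparabolic set of roots of a Coxeter group form a complete lattice.
We disprove this conjecture for every infinite irreducible Coxeter group of finite rank at least three.
More precisely, we show that the biclosed subsets of every hemispace form a lattice if and only if each irreducible component of the group is finite or dihedral.
We then determine the hemispaces for which the lattice property survives in the simply laced affine types: they are those whose part at infinity is empty or minuscule.
Our counterexamples do not concern the special case of the conjecture where the hemispace is the set of positive roots.
\end{abstract}

\maketitle

\tableofcontents

\section*{Introduction and overview}

Fix a Coxeter system~$(W,S)$ with~$S$ finite.
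Let~$V$ be its standard geometric representation, with bilinear form~$B$, roots~$\Phi$ and positive roots~$\Phi^+$.
A set of roots is \defn{closed} if it contains every root which is a non-negative combination of two of its elements.
A subset~$T$ of a closed set~$\Lambda$ is \defn{biclosed} in~$\Lambda$ if both~$T$ and~$\Lambda \ssm T$ are closed.
We denote by~$\Bic(\Lambda)$ the inclusion poset of the biclosed subsets of~$\Lambda$.
For instance, $\Bic(\Phi^+)$ is the weak order when~$W$ is finite, and is called the extended weak order in general.

\medskip
A closed set~$\Lambda$ is \defn{quasiparabolic} if~$\Lambda \cup -\Lambda = \Phi$, and is a \defn{hemispace} if moreover~$\Lambda \cap -\Lambda = \varnothing$.
A hemispace thus chooses a side of each reflection hyperplane.
Reversing the roots of a biclosed subset of~$\Lambda$ produces another hemispace, and all hemispaces arise in this way.
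Hence~$\Bic(\Lambda)$ is the \defn{reorientation poset} of~$\Lambda$, formed by all hemispaces ordered by inclusion of the sets of reversed roots.
In a finite root system, all hemispaces are conjugate to~$\Phi^+$.
In an infinite one, most of them are not, and the poset depends on the reference hemispace~$\Lambda$.

\subsection*{Dyer's conjecture}

The following statement consists of Parts~(a) and~(c) of~\cite[Conj.~2.5]{Dyer}.
Note that~(c) implies~(a).

\begin{conjecture*}[M.~Dyer]
For any quasiparabolic set~$\Lambda$,
\begin{itemize}
\item[(a)] $\Bic(\Lambda)$ is a complete ortholattice, whose join is the closure of the union,
\item[(c)] if~$\Gamma \subseteq \Lambda$ and~$\Lambda \ssm \Gamma$ is closed, then the closure of~$\Gamma$ is biclosed in~$\Lambda$.
\end{itemize}
\end{conjecture*}

Among the infinite irreducible groups, M.~Dyer recorded it as known only for the infinite dihedral group.
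Later work concentrated on~$\Lambda = \Phi^+$.
The poset~$\Bic(\Phi^+)$ was proved to be a lattice for the affine groups by G.~Barkley and D.~Speyer~\cite{BarkleySpeyer}, and for the universal group of rank~$3$ and then all groups of rank~$3$ by G.~Barkley, C.~Defant, P.~Hersh, J.~McCammond, T.~McConville and D.~Speyer~\cite{BDHMMS1, BDHMMS2}.
For other hemispaces, the closest work that we know is that of W.~Wang~\cite{Wang}, who studied the subposet formed by the positive systems~$w\Phi^+$.
The recent papers~\cite{GaoPengXu, Lim} concern a different conjecture of~\cite{Dyer}, which describes joins by Bruhat paths.

\medskip
Our main result settles the conjecture, negatively, for all the remaining infinite irreducible groups of finite rank.

\begin{theorem}
\label{thm:groups}
The poset~$\Bic(\Lambda)$ is a lattice for every hemispace~$\Lambda$ if and only if each irreducible component of~$W$ is finite or has rank~$2$.
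In particular, Parts~(a) and~(c) of Dyer's conjecture fail for every infinite irreducible Coxeter group of finite rank at least~$3$.
\end{theorem}

It is the existence of joins that fails, and not only the formula proposed for them.
By~\cite{BarkleySpeyer, BDHMMS2}, in affine type and in rank~$3$ the same set of hemispaces is therefore a lattice when ordered from~$\Phi^+$, and not when ordered from some other hemispace.

\subsection*{Affine hemispaces}

It is then natural to ask which reference hemispaces do give lattices.
We answer this question for the types~$\widetilde A_n$ (with~$n \ge 1$), $\widetilde D_n$ and~$\widetilde E_n$.
In these types, we can write~$\Phi = \set{\alpha + k\delta}{\alpha \in \Phi_0, \, k \in \Z}$ for a finite irreducible simply laced root system~$\Phi_0$.
The \defn{part at infinity} of a hemispace~$\Lambda$ is the set
\[
N \eqdef \set{\alpha \in \Phi_0}{\alpha + k\delta \in \Lambda \text{ for all } k \in \Z}.
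\]

\begin{theorem}
\label{thm:affine}
The following assertions are equivalent for a hemispace~$\Lambda$ of a simply laced irreducible affine root system, with part at infinity~$N$:
\begin{enumerate}[(i)]
\item $\Bic(\Lambda)$ is a lattice,
\item $\Bic(\Lambda)$ is a complete lattice,
\item the sum of two roots of~$N$ is never a root,
\item $N = \set{\alpha \in \Phi_0}{\omega(\alpha) = 1}$ for a linear form~$\omega$ with~$\omega(\Phi_0) \subseteq \{-1,0,1\}$, that is, for~$\omega$ zero or conjugate to a minuscule coweight.
\end{enumerate}
\end{theorem}

The case~$N = \varnothing$ is the theorem of~\cite{BarkleySpeyer}, which we use as an input.
The minuscule cases provide reference hemispaces, not conjugate to~$\pm\Phi^+$, for which the lattice property does hold.

\subsection*{From acyclic reorientations to hemispaces}

Our approach follows V.~Pilaud's characterization of the directed acyclic graphs whose acyclic reorientations form a lattice~\cite[Sect.~1]{Pilaud}.
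His argument has three steps:
\begin{itemize}
\item a cycle in the transitive reduction yields reorientations with no join, as in~\cite[Thm.~3.1]{BjornerEdelmanZiegler},
\item each induced subgraph gives an interval of the poset, so that this obstruction can be searched for locally,
\item in the absence of local obstructions, the join is obtained by closing the union.
\end{itemize}
We transport the first two steps to root systems in \cref{sec:bowties}, with linear subspaces in the role of induced subgraphs.
The difficulty is then to find a substitute for a $4$-cycle.
Its four arcs become four infinite families of roots.
They are easy to see in affine type, where we also carry out the third step (\cref{sec:affine}).
For the other infinite groups, we find them at the two ends of a suitable geodesic of a hyperbolic plane (\cref{sec:indefinite}).

\subsection*{Open problems}

We prove nothing new about~$\Bic(\Phi^+)$, nor about the standard parabolic sets~$\Phi^+ \cup \Phi_J$, and \cref{thm:affine} is limited to the simply laced types.
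\cref{pb:otherAffine,pb:indefinite} record the questions left open by our proofs.

\section{Bowties and flats}
\label{sec:bowties}

In this section, we set up the obstruction to the lattice property and show that it is local.
It will be convenient to consider any closed set of roots~$\Psi$ with~$\Psi = -\Psi$, and to call \defn{hemispace of~$\Psi$} a closed set~$\Lambda$ such that~$\Psi = \Lambda \sqcup -\Lambda$.
Our main example is the \defn{flat}~$\Psi = \Phi \cap U$ cut out by a linear subspace~$U$ of~$V$.
We start with the classical correspondence between biclosed sets and reorientations.

\begin{lemma}
\label{lem:reorientation}
For a hemispace~$\Lambda$ of~$\Psi$, the map~$T \mapsto \Lambda^T \eqdef (\Lambda \ssm T) \cup -T$ is a bijection from~$\Bic(\Lambda)$ to the set of hemispaces of~$\Psi$.
\end{lemma}

\begin{proof}
Let~$T \in \Bic(\Lambda)$.
As~$\Lambda \ssm T$ and~$-T$ are closed, we only need to consider a root~$\gamma = a\alpha - b\beta$ with~$\alpha \in \Lambda \ssm T$, $\beta \in T$ and~$a, b > 0$.
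If~$\gamma \in \Lambda$, then~$\gamma \notin T$, since~$\alpha$ is a positive combination of~$\gamma$ and~$\beta$.
If~$-\gamma \in \Lambda$, then~$-\gamma \in T$, since~$\beta$ is a positive combination of~$-\gamma$ and~$\alpha$.
Hence~$\Lambda^T$ is a hemispace.
The inverse map sends a hemispace~$\Lambda'$ to~$\Lambda \cap -\Lambda'$, which is closed and whose complement~$\Lambda \cap \Lambda'$ is closed.
\end{proof}

Recall that the finite biclosed subsets of~$\Phi^+$ are the inversion sets of the elements of~$W$, see for instance~\cite{Dyer}.
By \cref{lem:reorientation}, a hemispace of~$\Phi$ which differs from~$\Phi^+$ by finitely many roots is thus of the form~$w\Phi^+$ with~$w \in W$.

\medskip
A \defn{bowtie} of a hemispace~$\Lambda$ is a quadruple of sets~$A_+, A_-, C_+, C_-$ of~$\Bic(\Lambda)$ such that
\begin{itemize}
\item $A_+ \cup A_-$ is disjoint from~$C_+ \cup C_-$, but
\item no set of~$\Bic(\Lambda)$ contains~$A_+ \cup A_-$ and is disjoint from~$C_+ \cup C_-$.
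\end{itemize}

\begin{lemma}
\label{lem:bowtie}
If~$\Lambda$ has a bowtie, then~$\Bic(\Lambda)$ is not a lattice.
\end{lemma}

\begin{proof}
Both~$\Lambda \ssm C_+$ and~$\Lambda \ssm C_-$ are upper bounds of~$\{A_+, A_-\}$ in~$\Bic(\Lambda)$.
A join of~$A_+$ and~$A_-$ would be contained in both, hence disjoint from~$C_+ \cup C_-$.
\end{proof}

The next statement is the analogue for flats of the reduction to induced subgraphs in~\cite{Pilaud}.

\begin{lemma}
\label{lem:flat}
Let~$U$ be a linear subspace of~$V$.
\begin{enumerate}[(i)]
\item Any hemispace of~$\Phi \cap U$ is of the form~$\Lambda \cap U$ for a hemispace~$\Lambda$ of~$\Phi$.
\item For any hemispace~$\Lambda$ of~$\Phi$, the poset~$\Bic(\Lambda \cap U)$ is isomorphic to an interval of~$\Bic(\Lambda)$.
\end{enumerate}
In particular, if a hemispace of a flat has a bowtie, then~$\Bic(\Lambda)$ is not a lattice for some hemispace~$\Lambda$ of~$\Phi$.
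\end{lemma}

\begin{proof}
Since~$\Phi$ is countable, there is a linear form~$\eta$ which vanishes on~$U$ and on no root outside~$U$.
For~(i), add to the given hemispace all the roots on which~$\eta$ is positive.
For~(ii), let~$I \eqdef \set{\beta \in \Lambda}{\eta(\beta) < 0}$ and let~$T \subseteq \Lambda \cap U$.
A positive combination of two roots of~$I \cup T$ has~$\eta < 0$ unless both lie in~$T$.
Similarly, a positive combination of two roots of~$\Lambda \ssm (I \cup T)$ has~$\eta > 0$ unless both lie in~$U$.
Hence~$I \cup T \in \Bic(\Lambda)$ if and only if~$T \in \Bic(\Lambda \cap U)$.
The map~$T \mapsto I \cup T$ is thus an isomorphism onto the interval~$[I, I \cup (\Lambda \cap U)]$.
The last assertion follows from \cref{lem:bowtie}, since the intervals of a lattice are lattices.
\end{proof}

\section{Affine groups}
\label{sec:affine}

Throughout this section, $W$ is irreducible and affine.
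Rescaling the roots by positive factors does not affect closed sets.
We can thus assume that~$\Phi = \set{\alpha + k\delta}{\alpha \in \Phi_0, \, k \in \Z}$, where~$\Phi_0$ is a finite irreducible crystallographic root system and~$\delta$ spans the radical of~$B$.
We call~$\alpha$ the \defn{finite part} of the root~$\alpha + k\delta$, and~$\widehat\alpha \eqdef \alpha + \Z\delta$ its \defn{class}.
For~$X \subseteq \Phi_0$, we write~$\widehat X \eqdef X + \Z\delta$.
A subset of a class is closed if and only if it is \defn{convex}, that is, an interval of~$\Z$.
A \defn{ray} is a set of the form~$\set{\alpha + k\delta}{k \ge k_0}$ or~$\set{\alpha + k\delta}{k \le k_0}$.

\subsection{A bowtie at infinity}
\label{subsec:affineBowtie}

We first exhibit the obstruction.

\begin{proposition}
\label{prop:affineBowtie}
If~$\Phi_0$ has rank at least~$2$, then the hemispace~$\Lambda \eqdef \Phi_0^+ + \Z\delta$ has a bowtie.
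\end{proposition}

\begin{proof}
Choose two simple roots~$\alpha, \beta$ of~$\Phi_0$ whose sum is a root, and set
\begin{align*}
A_+ & \eqdef \set{\alpha + k\delta}{k \ge 0}, & C_+ & \eqdef \set{\beta + k\delta}{k > 0}, \\
A_- & \eqdef \set{\beta + k\delta}{k \le 0}, & C_- & \eqdef \set{\alpha + k\delta}{k < 0}.
\end{align*}
Since~$\alpha$ is simple, a root of~$\widehat\alpha$ is a positive combination of two roots of~$\Lambda$ only if both lie in~$\widehat\alpha$.
The same holds for~$\beta$, so these four disjoint rays are biclosed in~$\Lambda$.
Now the root
\[
\alpha + \beta = (\alpha - \delta) + (\beta + \delta)
\]
belongs to any closed set containing~$A_+ \cup A_-$, and to any closed set containing~$C_+ \cup C_-$.
Hence no biclosed set contains the first union and avoids the second.
\end{proof}

\subsection{Hemispaces in simply laced type}
\label{subsec:affineHemispaces}

We assume until the end of \cref{sec:affine} that~$\Phi_0$ is simply laced, and write~$(\cdot\,,\cdot)$ for the form normalized by~$(\xi,\xi) = 2$ on roots.
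If two roots~$\xi, \xi'$ have non-proportional finite parts, then~$(\xi, \xi') \in \{-1,0,1\}$.
In this case, $\xi + \xi'$ is a root if and only if~$(\xi,\xi') = -1$, and no other root is a positive combination of~$\xi$ and~$\xi'$.

\medskip
Fix a hemispace~$\Lambda$.
For each~$\alpha \in \Phi_0$, both~$\widehat\alpha \cap \Lambda$ and~$\widehat\alpha \ssm \Lambda$ are convex, so that~$\widehat\alpha \cap \Lambda$ is the whole class, a ray, or empty.
This defines a partition~$\Phi_0 = N \sqcup L \sqcup -N$, where~$N$ is the part at infinity of~$\Lambda$ and~$L = -L$.
We thus have
\[
\Lambda = \widehat N \sqcup \Lambda_L
\qquad\text{where}\qquad
\Lambda_L \eqdef \Lambda \cap \widehat L.
\]
For~$\alpha \in L$, the rays~$\widehat\alpha \cap \Lambda$ and~$\widehat{-\alpha} \cap \Lambda$ point in the same direction, since~$-\alpha + k\delta \in \Lambda$ if and only if~$\alpha - k\delta \notin \Lambda$.
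The first two points of the next statement are part of the classification of affine biclosed sets in~\cite{BarkleySpeyerClassification}.
We include their short proofs.

\begin{lemma}
\label{lem:levi}
With these notations,
\begin{enumerate}[(i)]
\item a root of~$N + (N \cup L)$ belongs to~$N$, and a root of~$L + L$ belongs to~$L$,
\item for each irreducible component~$L_i$ of~$L$, the set~$\Lambda \cap \widehat L_i$ is a positive system of the affine root system~$\widehat L_i$, or the opposite of one,
\item $\Bic(\Lambda_L)$ is a complete lattice.
\end{enumerate}
\end{lemma}

\begin{proof}
For~(i), assume that~$\alpha + \beta \in \Phi_0$.
If~$\widehat\alpha \subseteq \Lambda$ and~$\widehat\beta$ meets~$\Lambda$, then the class of~$\alpha + \beta$ is contained in~$\Lambda$.
If~$\alpha, \beta \in L$, then the classes of both~$\alpha + \beta$ and~$-\alpha - \beta$ meet~$\Lambda$, so that~$\alpha + \beta \in L$.

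\medskip
For~(ii), assume that~$\alpha, \beta, \alpha + \beta \in L$.
The rays~$\widehat\alpha \cap \Lambda$ and~$\widehat\beta \cap \Lambda$ point in the same direction, as otherwise their sums would cover the class of~$\alpha + \beta$.
The direction is therefore constant on~$L_i$.
Hence, up to sign, $\Lambda \cap \widehat L_i$ differs by finitely many roots from the standard positive system of~$\widehat L_i$, and is thus conjugate to it.

\medskip
For~(iii), no root is a positive combination of two roots lying in distinct systems~$\widehat L_i$.
By~(ii), $\Bic(\Lambda_L)$ is thus a product of extended weak orders of affine Coxeter groups.
Each of them is a complete lattice by~\cite[Thm.~A]{BarkleySpeyer}.
\end{proof}

We say that~$N$ is \defn{abelian} if the sum of two of its roots is never a root.
In this case, the biclosed subsets of~$\Lambda$ have a simple description.

\begin{lemma}
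\label{lem:biclosedAbelian}
If~$N$ is abelian, a subset~$T$ of~$\Lambda$ is biclosed if and only if
\begin{enumerate}[(i)]
\item $T \cap \Lambda_L$ is biclosed in~$\Lambda_L$,
\item for each~$\alpha \in N$, the set~$T \cap \widehat\alpha$ is empty, a ray, or the whole class,
\item for any~$\xi \in T \cap \widehat N$ and~$\mu \in \Lambda_L$, we have~$\xi + \mu \in T$ if~$\mu \in T$ and~$\xi + \mu$ is a root, while~$\xi - \mu \in T$ if~$\mu \notin T$ and~$\xi - \mu$ is a root.
\end{enumerate}
\end{lemma}

\begin{proof}
Assume that a root of~$\Lambda$ is a positive combination of two other roots of~$\Lambda$.
Since~$N$ is abelian, \cref{lem:levi}\,(i) leaves three possibilities: the three roots lie in~$\Lambda_L$, or they lie in one class of~$\widehat N$, or they are~$\xi$, $\mu$ and~$\xi + \mu$ with~$\mu \in \Lambda_L$ and~$\xi, \xi + \mu \in \widehat N$.
Conditions~(i), (ii) and~(iii) state that~$T$ and~$\Lambda \ssm T$ are closed for these three kinds of triples.
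\end{proof}

\subsection{Joins}
\label{subsec:affineJoins}

We can now construct joins.
The heart of the proof is an exchange of two consecutive steps, which is the root-theoretic form of the Jacobi identity.

\begin{proposition}
\label{prop:join}
If~$N$ is abelian, then any family~$\mathcal{T} \subseteq \Bic(\Lambda)$ has a join in~$\Bic(\Lambda)$.
\end{proposition}

\begin{proof}
Let~$J$ be the join in~$\Bic(\Lambda_L)$ of the sets~$T \cap \Lambda_L$ for~$T \in \mathcal{T}$, which exists by \cref{lem:levi}\,(iii).
By \cref{lem:reorientation}, the set
\[
E \eqdef J \cup -(\Lambda_L \ssm J)
\]
is a hemispace of~$\widehat L$.
A \defn{step} replaces a root~$\xi \in \widehat N$ by~$\xi + \mu$, where~$\mu \in E$ is such that~$\xi + \mu$ is a root.
This new root lies in~$\widehat N$ by \cref{lem:levi}\,(i).
It is an \defn{up step} if~$\mu \in \Lambda$ (that is, $\mu \in J$), and a \defn{down step} otherwise.
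Note that a step which applies to one root applies to its whole class, and maps rays to rays.

\medskip
Let~$K$ be the set of roots of~$\widehat N$ which belong to all upper bounds of~$\mathcal{T}$ in~$\Bic(\Lambda)$.
Each of these upper bounds is closed and contains~$J$.
Hence~$K$ is convex in each class and stable under up steps.
Say that a subset of~$K$ is \defn{admissible} if it is a union of rays and is stable under down steps.
The union~$F$ of all admissible sets is admissible.
By \cref{lem:biclosedAbelian}, the set~$T \cap \widehat N$ is admissible for each~$T \in \mathcal{T}$, and is thus contained in~$F$.

We prove below that~$F$ is convex in each class and stable under up steps.
\cref{lem:biclosedAbelian} then shows that~$J \cup F$ is biclosed.
It is an upper bound of~$\mathcal{T}$ contained in all the others, which concludes the proof.

\para{The set~$F$ is convex in each class}
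Add to~$F$ all the classes in which it contains two rays with opposite directions.
The resulting set is a union of rays, and it is contained in~$K$ since~$K$ is convex in each class.
It is stable under down steps, because a down step sends two opposite rays of~$F$ to two opposite rays of~$F$.
It is thus admissible, hence equal to~$F$.

\para{The set~$F$ is stable under up steps}
Say that a non-zero integer~$k$ is a \defn{drift} of a root~$\xi \in \widehat N$, with \defn{witness}~$\alpha \in L$, if~$(\xi, \alpha) \ne 0$ and both~$\alpha + s\delta$ and~$-\alpha + s\delta$ belong to~$E$ whenever the integer~$s$ has the sign of~$k$ and~$|s|$ is large enough.
Consider the sets
\begin{align*}
F_1 & \eqdef \set{\xi + \mu}{\xi \in F, \ \mu \in J, \ \xi + \mu \in \Phi}, \\
F_2 & \eqdef \set{\xi + k\delta}{\xi \in F, \ k \text{ is a drift of } \xi}.
\end{align*}
It suffices to prove that~$F' \eqdef F \cup F_1 \cup F_2$ is admissible, since this gives~$F_1 \subseteq F$.
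Both~$F_1$ and~$F_2$ are unions of rays, and~$F_1 \subseteq K$.

To see that~$F_2 \subseteq K$, let~$k$ be a drift of~$\xi \in F$, and choose the sign of its witness~$\alpha$ so that~$\xi + \alpha$ is a root.
For~$s$ of the sign of~$k$ and~$|s|$ large, the roots~$\alpha + s\delta$ and~$-\alpha + s\delta$ of~$E$ lie both in~$\Lambda$ or both outside~$\Lambda$, because~$\alpha \in L$.
Hence~$\xi + 2s\delta$ is reached from~$\xi$ by two up steps or by two down steps.
It belongs to~$K$ in both cases, and so does~$\xi + k\delta$ by convexity.

\medskip
Consider now a down step by~$\nu \in E$ applied to a root~$\xi + \mu$ of~$F_1$.
We have~$(\xi + \mu, \nu) = -1$ and~$|(\xi, \nu)| \le 1$, so that~$(\mu, \nu) \in \{0, -1, -2\}$.
\begin{itemize}
\item If~$(\mu, \nu) = 0$, then~$\xi + \nu$ is a root and belongs to~$F$. Hence~$(\xi + \nu) + \mu \in F_1$.
\item If~$(\mu, \nu) = -1$, then~$\mu + \nu$ is a root of~$E$. Hence~$\xi + \mu + \nu$ is reached from~$\xi$ in a single step, and belongs to~$F \cup F_1$.
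\item If~$(\mu, \nu) = -2$, then~$\mu + \nu = k\delta$, with~$k \ne 0$ since~$E \cap -E = \varnothing$. For any integer~$s$ of the sign of~$k$, the roots~$\mu + s\delta$ and~$\nu + s\delta$ are positive combinations of~$\mu$ and~$\nu$, and thus belong to~$E$. Hence~$k$ is a drift of~$\xi$, and~$\xi + \mu + \nu \in F_2$.
\end{itemize}

Finally, consider a down step by~$\nu \in E$ applied to a root~$\xi + k\delta$ of~$F_2$, and let~$\alpha$ be a witness of the drift~$k$.
The same step applies to~$\xi$, so that~$\xi + \nu \in F$.
\begin{itemize}
\item If~$(\nu, \alpha) = 0$, then~$k$ is a drift of~$\xi + \nu$ with witness~$\alpha$. Hence~$\xi + \nu + k\delta \in F_2$.
\item If~$(\nu, \alpha) \ne 0$, then~$E$ contains~$\nu + 2s\delta$ for~$s$ of the sign of~$k$ and~$|s|$ large. This is clear if the finite part of~$\nu$ is~$\pm\alpha$. Otherwise, choose the sign of~$\alpha$ so that~$\nu + \alpha$ is a root, and add to~$\nu$ first~$\alpha + s\delta$ and then~$-\alpha + s\delta$. By convexity, we obtain~$\nu + k\delta \in E$. Hence~$\xi + \nu + k\delta$ is reached from~$\xi$ in a single step, and belongs to~$F \cup F_1$.
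\end{itemize}
We conclude that~$F'$ is stable under down steps, and is thus admissible.
\end{proof}

\begin{proof}[Proof of \cref{thm:affine}]
\cref{prop:join} gives (iii)~$\Rightarrow$~(ii), since a poset in which any subset has a join is a complete lattice.
The implication (ii)~$\Rightarrow$~(i) is trivial.

For (i)~$\Rightarrow$~(iii), assume that~$\alpha, \beta \in N$ and that~$\alpha + \beta$ is a root, which then lies in~$N$.
Let~$U$ be the span of~$\alpha$, $\beta$ and~$\delta$.
The flat~$\Phi \cap U$ has type~$\widetilde A_2$, and~$\Lambda \cap U$ is the union of the classes of~$\alpha$, $\beta$ and~$\alpha + \beta$.
It has a bowtie by \cref{prop:affineBowtie}, so that~$\Bic(\Lambda)$ is not a lattice by \cref{lem:bowtie} and \cref{lem:flat}\,(ii).

The implication (iv)~$\Rightarrow$~(iii) is clear.
Conversely, $N \cup L$ is a parabolic subset of~$\Phi_0$ by \cref{lem:levi}\,(i).
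By~\cite[Ch.~VI, \S1, Prop.~20]{Bourbaki}, there are thus a base of~$\Phi_0$ and a subset~$I$ of this base such that~$N$ is the set of roots where~$\omega > 0$, for the linear form~$\omega$ which sums the coordinates on~$I$.
Assume that some root has~$\omega \ge 2$, and choose one of minimal height.
It is the sum of a simple root and a lower positive root.
Both have~$\omega \le 1$, hence both belong to~$N$, contradicting~(iii).
\end{proof}

\begin{example}
The root system~$E_8$ has no minuscule coweight.
In type~$\widetilde E_8$, the poset~$\Bic(\Lambda)$ is therefore a lattice only when~$\Lambda = \pm w\Phi^+$ for some~$w \in W$.
In type~$\widetilde A_{n-1}$, the part at infinity is~$\set{e_i - e_j}{i \text{ lies in an earlier block than } j}$ for some ordered partition of~$\{1, \dots, n\}$.
The poset~$\Bic(\Lambda)$ is a lattice if and only if this partition has at most two blocks.
\end{example}

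The proof of (i)~$\Rightarrow$~(iii) shows in any affine type that~$\Bic(\Lambda)$ is not a lattice when an irreducible rank~$2$ flat of~$\Phi_0$ is disjoint from~$L$.
Our proof of the converse relies on the simply laced assumption.

\begin{problem}
\label{pb:otherAffine}
In types~$\widetilde B_n$, $\widetilde C_n$, $\widetilde F_4$ and~$\widetilde G_2$, is~$\Bic(\Lambda)$ a lattice as soon as every irreducible rank~$2$ flat of~$\Phi_0$ meets~$L$?
\end{problem}

\section{Indefinite groups}
\label{sec:indefinite}

Throughout this section, $W$ is irreducible, infinite and not affine.
Such a group need not have any affine flat of rank at least~$3$, so we need another source of bowties.

\subsection{A hyperbolic flat}
\label{subsec:hyperbolicFlat}

By a theorem of T.~Edgar~\cite{Edgar}, any irreducible, infinite, non-affine Coxeter group of finite rank has universal reflection subgroups of arbitrarily large rank.
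Choose such a subgroup~$W'$ of rank~$3$.
Its canonical generators~$s_1, s_2, s_3$ are the reflections in three roots~$\alpha_1, \alpha_2, \alpha_3$ with~$B(\alpha_i, \alpha_j) \le -1$ for~$i \ne j$, see~\cite{DyerSubgroups}.
Their Gram determinant is negative, so they span a subspace~$U$ of dimension~$3$ on which~$B$ has signature~$(2,1)$.

\medskip
Let~$\HH$ be the sheet of~$\set{v \in U}{B(v,v) = -1}$ which meets the ray of~$\alpha_1 + \alpha_2 + \alpha_3$.
It is a hyperbolic plane.
Each root~$\beta \in \Phi \cap U$ defines a half-plane
\[
D_\beta \eqdef \set{v \in \HH}{B(v, \beta) > 0},
\]
and acts on~$\HH$ by the reflection in the boundary of~$D_\beta$.
Let~$G$ be the group generated by the reflections in all the roots of~$\Phi \cap U$.
It contains~$W'$ and may be larger.
It fixes~$U^\perp$ pointwise, we have~$V = U \oplus U^\perp$, and~$W$ is discrete in~$\mathrm{GL}(V)$ by~\cite[Sect.~6.2]{Humphreys}.
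Hence~$G$ acts on~$\HH$ as a discrete group of isometries.
We call \defn{mirrors} the fixed lines of the reflections of~$G$.
By discreteness, a bounded subset of~$\HH$ meets finitely many mirrors.

\medskip
The half-planes~$D_{\alpha_1}, D_{\alpha_2}, D_{\alpha_3}$ are pairwise disjoint, and the complement~$\Delta$ of their union is a fundamental domain for~$W'$.
The images of~$\Delta$ under~$W'$ are the \defn{tiles}.
Their dual graph is the Cayley graph of~$W'$, a $3$-regular tree embedded in~$\HH$.
A root~$\beta$ of~$W'$ is \defn{outward} if~$D_\beta$ is disjoint from~$\Delta$.

The next statement says that a hemispace cannot alternate four times around this tree.
It is a finite form of the ``pair of snakes'' of~\cite{BDHMMS1}.

\begin{lemma}
\label{lem:alternation}
Let~$\beta_1, \beta_2, \beta_3, \beta_4$ be outward roots of~$W'$ whose half-planes are pairwise disjoint and appear in this cyclic order along the boundary of~$\HH$.
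Then no hemispace of~$\Phi \cap U$ contains~$\beta_1$ and~$\beta_3$ but neither~$\beta_2$ nor~$\beta_4$.
\end{lemma}

\begin{proof}
Color each root according to whether it belongs to the hemispace.
Both color classes are closed.
Consider the union~$P$ of the tiles of a finite subtree containing~$\Delta$, and list in cyclic order the outward roots of the sides of~$P$.
We claim that the color changes at most twice along this cyclic list.
This proves the lemma: as the four half-planes are disjoint, there is such a~$P$ whose list contains~$\beta_1, \dots, \beta_4$.

\medskip
The claim holds for~$P = \Delta$, which has three sides.
Adding the tile across a side~$\gamma$ replaces three consecutive roots~$\gamma^-, \gamma, \gamma^+$ of the list by four roots~$\gamma^-, \gamma', \gamma'', \gamma^+$.
The roots~$\gamma^-$, $\gamma$ and~$\gamma'$ label edges of a common face of the tree.
The outward roots along this face form the positive system of an infinite dihedral group, and they appear in their plane in the order
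\[
\mu_0, \mu_1, \mu_2, \dots, \nu_2, \nu_1, \nu_0,
\]
where~$\mu_0, \mu_1, \dots$ and~$\nu_0, \nu_1, \dots$ are the two sides of the face, read away from~$\Delta$.
Here~$\gamma^- = \nu_j$, $\gamma = \mu_i$ and~$\gamma' = \mu_{i+1}$ for some~$i$ and~$j$.
Hence~$\gamma'$ is a positive combination of~$\gamma^-$ and~$\gamma$.
Similarly, $\gamma''$ is a positive combination of~$\gamma$ and~$\gamma^+$.

Therefore, if the sequence~$\gamma^-, \gamma, \gamma^+$ has no color change, then neither has the new sequence.
If it has one change, say between~$\gamma^-$ and~$\gamma$, then~$\gamma''$ has the color of~$\gamma^+$, and the new sequence has one change.
If it has two changes, then~$\gamma^-$ and~$\gamma^+$ have the same color, and the new sequence has zero or two changes.
The number of changes thus never increases.
\end{proof}

\subsection{A geodesic perpendicular to no mirror}
\label{subsec:geodesic}

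We call \defn{translation} an orientation preserving hyperbolic isometry of~$\HH$.
We need a translation of~$W'$ which is not reversed by any reflection of the larger group~$G$.
Such elements are familiar from the construction of quasimorphisms in~\cite{BestvinaFujiwara}.
We give a direct argument.

\begin{lemma}
\label{lem:geodesic}
There is a translation~$g \in W'$ whose axis~$\ell$ satisfies the following properties:
\begin{enumerate}[(i)]
\item no mirror of~$G$ is perpendicular to~$\ell$,
\item each side of~$\ell$ contains a mirror of~$W'$ at positive distance from~$\ell$.
\end{enumerate}
\end{lemma}

\begin{proof}
We have~$B(\alpha_1, s_2\alpha_3) \le -3$.
Hence~$h \eqdef s_1 \cdot s_2 s_3 s_2$ is a translation, whose axis~$\ell_0$ is the common perpendicular of the mirrors of~$s_1$ and~$s_2 s_3 s_2$.
The mirror of~$s_2$ separates these two mirrors, so it crosses~$\ell_0$.
It does not cross it at a right angle, since~$\alpha_1$, $\alpha_2$ and~$s_2\alpha_3$ are linearly independent.
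The axis of the translation~$k \eqdef s_2 h s_2$ therefore crosses~$\ell_0$.
Let~$p^+$ and~$p^-$ be the attracting and repelling endpoints of~$h$.
Then~$k p^+$ lies strictly between~$p^+$ and the attracting endpoint of~$k$, while~$k^{-1} p^-$ lies strictly between~$p^-$ and the repelling endpoint of~$k$.
Hence~$k p^+$ and~$k^{-1} p^-$ lie strictly on opposite sides of~$\ell_0$.

\medskip
For large~$n$, the element~$k h^{2n}$ is a translation, whose attracting endpoint~$u_n$ tends to~$k p^+$.
Similarly, the attracting endpoint~$v_n$ of~$k^{-1} h^{-2n}$ tends to~$k^{-1} p^-$.
The element~$g_n \eqdef h^n k h^n$ is thus a translation whose axis~$\ell_n$ joins~$h^{-n} v_n$ to~$h^n u_n$.
As~$h$ preserves the two sides of~$\ell_0$, the line~$\ell_n$ crosses~$\ell_0$.
In particular, $p^+$ and~$p^-$ lie strictly on opposite sides of~$\ell_n$.
The images under~$h^j$ of the mirror of~$s_1$ shrink to~$p^\pm$ when~$j \to \pm\infty$, which proves~(ii) for~$\ell_n$.

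\medskip
Assume now by means of contradiction that for infinitely many~$n$, the mirror of some reflection~$r_n \in G$ is perpendicular to~$\ell_n$.
Fix a point~$o \in \ell_0$, and let~$\lambda$ be the translation length of~$h$.
The translation length of~$g_n$ is at most the distance from~$o$ to~$g_n o$, hence at most~$2n\lambda + O(1)$.
For~$i \in \Z$, the elements~$g_n^i r_n$ are reflections of~$G$.
Their mirrors are perpendicular to~$\ell_n$, and consecutive ones are spaced by half the translation length of~$g_n$.
Since~$\ell_n$ tends to~$\ell_0$, one of these mirrors, say~$m_n$, crosses~$\ell_n$ at a point~$x_n$ at distance at most~$n\lambda/2 + O(1)$ from~$o$.

Choose an integer~$j_n$ with~$|j_n| \le n/2 + O(1)$ such that the orthogonal projection of~$h^{j_n} x_n$ on~$\ell_0$ is within distance~$\lambda$ of~$o$.
The line~$h^{j_n} \ell_n$ joins~$h^{j_n - n} v_n$ to~$h^{j_n + n} u_n$, so it still tends to~$\ell_0$.
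The points~$h^{j_n} x_n$ therefore stay in a bounded set.
Passing to a subsequence, we can assume that~$h^{j_n} m_n$ is a fixed mirror~$m$.
It is perpendicular to the lines~$h^{j_n} \ell_n$, hence also to their limit~$\ell_0$.
But~$h^{j_n} \ell_n$ crosses~$\ell_0$, and two crossing lines of~$\HH$ have no common perpendicular.
We conclude that~$g \eqdef g_n$ satisfies~(i) for all large~$n$.
\end{proof}

\subsection{A bowtie along a geodesic}
\label{subsec:geodesicBowtie}

Fix~$g$ and~$\ell$ as in \cref{lem:geodesic}.
Let~$\xi_+$ and~$\xi_-$ be isotropic vectors in the closure of the cone over~$\HH$, pointing to the attracting and repelling endpoints of~$g$, and normalized by~$B(\xi_+, \xi_-) = -1/2$.
Let~$\zeta \in U$ be a unit vector orthogonal to both.
We write each root of~$\Phi \cap U$ as
\[
\beta = x(\beta) \, \xi_+ + y(\beta) \, \xi_- + z(\beta) \, \zeta,
\qquad\text{so that}\qquad
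z(\beta)^2 - x(\beta) \, y(\beta) = 1.
\]
The translation~$g$ multiplies~$x$ by a constant greater than~$1$, divides~$y$ by the same constant, and preserves~$z$.
The mirror of~$\beta$ crosses~$\ell$ if and only if~$|z(\beta)| < 1$, and it is perpendicular to~$\ell$ if and only if~$z(\beta) = 0$.
By \cref{lem:geodesic}\,(i), the set
\[
\Lambda_g \eqdef \set{\beta \in \Phi \cap U}{z(\beta) > 0}
\]
is thus a hemispace of the flat~$\Phi \cap U$.
In the affine chart~$z = 1$, its roots lie in a thickened cross around the two coordinate axes.
The four arms of this cross form our bowtie.

\begin{proposition}
\label{prop:geodesicBowtie}
For~$c$ large enough, the sets
\[
A_\pm \eqdef \set{\beta \in \Lambda_g}{\pm x(\beta) > c \, z(\beta)}
\qquad\text{and}\qquad
C_\pm \eqdef \set{\beta \in \Lambda_g}{\pm y(\beta) > c \, z(\beta)}
\]
form a bowtie of~$\Lambda_g$.
\end{proposition}

\begin{proof}
These four sets are biclosed in~$\Lambda_g$, since each is cut out by a linear inequality.

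\medskip
We first check that~$A_+ \cup A_-$ is disjoint from~$C_+ \cup C_-$.
Any mirror crossing~$\ell$ can be moved by a power of~$g$ so that it crosses a fixed segment of~$\ell$.
These mirrors thus form finitely many orbits under~$g$, so that~$z$ takes finitely many values in~$]0,1[$ on~$\Lambda_g$.
Hence there is~$c \ge 1$ such that~$c \, z(\beta) \ge 1$ for all~$\beta \in \Lambda_g$.
We obtain
\[
|x(\beta) \, y(\beta)| = |z(\beta)^2 - 1| \le \max\big(z(\beta)^2, 1\big) \le c^2 z(\beta)^2,
\]
so that~$|x(\beta)|$ and~$|y(\beta)|$ cannot both exceed~$c \, z(\beta)$.

\medskip
Assume now by means of contradiction that some~$T \in \Bic(\Lambda_g)$ contains~$A_+ \cup A_-$ and is disjoint from~$C_+ \cup C_-$.
By \cref{lem:geodesic}\,(ii), there are two roots~$\beta, \beta'$ of~$W'$ whose half-planes are at positive distance from~$\ell$, with~$D_\beta$ on the side where~$B(\cdot\,, \zeta) > 0$ and~$D_{\beta'}$ on the other side.
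Both roots pair negatively with~$\xi_+$ and~$\xi_-$, so their coordinates~$x$ and~$y$ are all positive.
Expanding the inequality~$B(v, \beta) > 0$ at a point~$v \in D_\beta$ then gives~$z(\beta) > 0$, and similarly~$z(\beta') < 0$.
For large~$j$, we therefore have
\[
g^j \beta \in A_+, \qquad -g^j \beta' \in A_-, \qquad -g^{-j} \beta' \in C_-, \qquad g^{-j} \beta \in C_+.
\]
Consequently, the hemispace~$(\Lambda_g \ssm T) \cup -T$ of \cref{lem:reorientation} contains~$g^j \beta'$ and~$g^{-j} \beta$, but contains neither~$g^j \beta$ nor~$g^{-j} \beta'$.

As~$j$ grows, the half-planes of~$g^j \beta$ and~$g^j \beta'$ shrink to one endpoint of~$\ell$, and those of~$g^{-j} \beta$ and~$g^{-j} \beta'$ shrink to the other.
Each stays on its own side of~$\ell$.
For large~$j$, the four roots
\[
g^j \beta', \qquad g^{-j} \beta', \qquad g^{-j} \beta, \qquad g^j \beta
\]
are thus outward roots of~$W'$, whose half-planes are pairwise disjoint and appear in this cyclic order.
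Our hemispace contains exactly the first and the third of them, contradicting \cref{lem:alternation}.
\end{proof}

We are finally ready to conclude.

\begin{proof}[Proof of \cref{thm:groups}]
No root is a positive combination of two roots from distinct irreducible components.
The hemispaces of~$\Phi$ are thus the unions of hemispaces of the components, and~$\Bic(\Lambda)$ is the product of the corresponding posets.
We can therefore assume that~$W$ is irreducible, and we distinguish four cases.
\begin{itemize}
\item If~$W$ is finite, then any hemispace is of the form~$w\Phi^+$. Hence~$\Bic(\Lambda)$ is isomorphic to the weak order, which is a lattice by~\cite{Bjorner}.
\item If~$W$ is infinite of rank~$2$, then it has type~$\widetilde A_1$. The part at infinity of any hemispace is abelian, so that~$\Bic(\Lambda)$ is a lattice by \cref{thm:affine}.
\item If~$W$ is affine of rank at least~$3$, then some~$\Bic(\Lambda)$ is not a lattice by \cref{prop:affineBowtie} and \cref{lem:bowtie}.
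\item If~$W$ is infinite and not affine, then some~$\Bic(\Lambda)$ is not a lattice by \cref{prop:geodesicBowtie} and \cref{lem:flat}.
\end{itemize}
Hemispaces are quasiparabolic, so Part~(a) of Dyer's conjecture fails in the last two cases.
Part~(c) fails as well, since it implies Part~(a).
\end{proof}

All the obstructions found in this paper live in flats of dimension~$3$, and \cref{thm:affine} shows that there are no others in the simply laced affine types.
This suggests the following analogue of the characterization of~\cite{Pilaud}.
We note that a positive answer would imply that~$\Bic(\Phi^+)$ is a lattice as soon as its restrictions to these flats are.

\begin{problem}
\label{pb:indefinite}
Let~$\Lambda$ be a hemispace of an arbitrary Coxeter group of finite rank.
Is~$\Bic(\Lambda)$ a lattice as soon as~$\Bic(\Lambda \cap U)$ is a lattice for every subspace~$U$ of dimension~$3$?
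\end{problem}

\end{document}
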